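\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\bar{h}}
\newcommand{\ps}{p^{\star}}
\newcommand{\pss}{p^{\star\star}}
\newcommand{\hth}{\hat{\theta}}

\title{Why Robust AI Aggregation Has a Speed Threshold: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An AI aggregator that is retrained on the beliefs it influences can help or harm social learning. Acemoglu, Lin, Ozdaglar and Siderius (2026) prove that, in a two-island DeGroot model, a positive-measure set of training weights improves learning in all admissible environments if updating is slower than a threshold, and that no such set exists if it is faster. We give a short, self-contained proof. Describing AI reliance by stationary flows reduces robustness to two linear inequalities in the training weight, and an explicit adjustment of the weight preserves both when updating slows down. The argument uses no matrix inversion and no differentiation. It also weakens the hypotheses: the lower bound $\hl>2\pi$ on homophily is dropped, and $\hu>20\pi$ is relaxed to $\hu\geq 9\pi$.
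\end{abstract}

\section{Introduction}

Generative AI systems learn from what people believe, and people in turn learn from these systems. \citet{ALOS}, henceforth ALOS, model this loop by adding an aggregator to a DeGroot network with a majority island and a minority island. The designer chooses the majority's share of the training data, but knows neither the degree of homophily nor how much each island relies on the aggregator. A share is \emph{robust} if it improves learning whatever these turn out to be. The main result of ALOS, their Theorem~2, is that the robust shares have positive measure on one side of a critical updating speed and zero measure on the other.

The proof in ALOS is a long computation. It derives the consensus from the perturbation formula of \citet{Schweitzer} and the Woodbury identity. Solving for the shares that improve learning then gives two rational functions of five variables. The proof determines the signs of five partial derivatives, two of which require the analysis of cubics whose coefficients are themselves polynomials, and ends with separate estimates for fast and slow updating.

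We replace this computation with two ideas. The first is a change of variables. Reliance on the aggregator enters the consensus nonlinearly, but the stationary flows that it induces obey one linear balance equation, and improvement is a pair of linear inequalities in these flows. The worst cases can then be read off.

The second idea is to let the training weight move. ALOS show that a robust weight stays robust when updating slows down, and this is where the two cubics are used. A threshold requires less: it is enough that \emph{some} weights are robust at the slower speed. We obtain them by moving the old weight toward a suitable anchor. This works under a crude bound on the updating speed, and the same bound shows that fast updating is never robust.

The result is the full theorem of ALOS, under weaker hypotheses and with explicit bounds on the threshold. The only outside fact we use is the convergence theorem for finite Markov chains.

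\paragraph{Related Literature.}
The model and the threshold theorem are due to ALOS, whose proof is the only earlier one we know. We also keep their broad plan, which is to find the extreme reliance patterns, treat fast and slow updating, and connect the two by a monotonicity argument. We use none of their lemmas or formulas. Their model builds on \citet{DeGroot} and \citet{GJ10}, and on the study of homophily in \citet{GJ12}. \citet{BosBosi} analyze a related feedback loop, with a focus on stability.

Our change of variables is a classical device. Taking stationary state--action frequencies as the unknowns is the basis of the linear programming approach to Markov decision problems \citep{Manne,Derman}. \citet{Fercoq} use ergodic control and polyhedral methods in a similar spirit to optimize PageRank, another stationary measure of influence. What we add is the application of this device to AI reliance, together with the adjustment of the training weight.

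\paragraph{Paper Outline.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:flows} expresses the consensus and the robust weights in terms of flows. Section~\ref{sec:speed} states the threshold theorem, and Section~\ref{sec:conclusion} concludes. The appendix contains all proofs.

\section{Model}\label{sec:model}

We work in the two-island setting of ALOS (their Section~4 and Appendix~A.2). Island~1 is $\pi>1$ times as large as island~2, and $h>1$ is the degree of homophily. The vector $p(t)\in\mathbb{R}^2$ lists the beliefs of the two islands. As in ALOS, initial beliefs are normalized to $p(0)=(1,0)^\top$, so the efficient benchmark is the population average $\hth=\pi/(\pi+1)$.

\paragraph{Learning without the aggregator.}
Beliefs follow $p(t+1)=Fp(t)$, where
\[
F=\begin{pmatrix}1-f&f\\ g&1-g\end{pmatrix},\qquad
f=\frac{1}{h\pi+1},\qquad g=\frac{\pi}{h+\pi}.
\]
They converge to the consensus $\ps=g/(f+g)$, and the learning gap is $\Delta_0=|\ps-\hth|$. The odds $g/f=\pi(h\pi+1)/(h+\pi)$ of $\ps$ increase strictly from $\pi$ to $\pi^2$ as $h$ goes from $1$ to $\infty$. Hence $\Delta_0=\ps-\hth$ is positive and strictly increasing in $h$. Also $\hth/\ps>(\pi^2+1)/(\pi^2+\pi)>4/5$, where the last inequality is $(\pi-2)^2+1>0$. Thus
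\begin{equation}\label{eq:fifth}
0<\Delta_0<\ps/5 .
\end{equation}
We measure the persistence of disagreement between the islands by
\[
\lambda=1-f-g,\qquad \kappa=\frac{\lambda}{1-\lambda},\qquad\text{so that}\quad \lambda+\kappa\lambda=\kappa .
\]
Because $g<\hth<1-f$, we have $\lambda\in(0,1)$. Both $\lambda$ and $\kappa$ increase with $h$.

\paragraph{Learning with the aggregator.}
The aggregator puts training weight $\alpha\in[0,1]$ on island~1 and has inertia $\rho\in(0,1)$. Island $i$ relies on its output $a(t)$ with weight $\beta_i\in(0,1)$. The process starts from $a(1)=\alpha$ and $p(1)=Fp(0)$, and for $t\geq1$,
\begin{align*}
a(t+1)&=\rho\, a(t)+(1-\rho)\bigl(\alpha p_1(t)+(1-\alpha)p_2(t)\bigr),\\
p_i(t+1)&=\beta_i\, a(t)+(1-\beta_i)\bigl(Fp(t)\bigr)_i .
\end{align*}
Beliefs converge to a consensus $\pss$ (see the proof of Proposition~\ref{prop:flow}), and the learning gap is $\Delta_1=|\pss-\hth|$. It is convenient to replace $\rho$ by the aggregator's \emph{memory}
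\[
\tau=\frac{1}{1-\rho}\in(1,\infty).
\]
A longer memory means slower updating.

\paragraph{Robust improvement.}
The aggregator improves learning when $\Delta_1<\Delta_0$, that is, when
\begin{equation}\label{eq:improve}
0<\ps-\pss<2\Delta_0 .
\end{equation}
Given a range $H=[\hl,\hu]\subset(1,\infty)$ of homophily levels, the robust improvement set is
\[
\Lambda_\rho=\bigl\{\alpha\in[0,1] : \Delta_1<\Delta_0\text{ for all }h\in H\text{ and all }(\beta_1,\beta_2)\in(0,1)^2\bigr\}.
\]
We write $\mu$ for Lebesgue measure, and usually suppress the dependence of $f,g,\lambda,\kappa,\ps$ and $\Delta_0$ on $h$.

\section{Reliance as a Flow}\label{sec:flows}

This section holds $h$, $\rho$ and $\alpha$ fixed and eliminates $(\beta_1,\beta_2)$ from the problem.

\subsection{The Consensus}

Call a triple $(\sigma,y_1,y_2)$ with $\sigma\in(0,1)$ and $y_1,y_2>0$ a \emph{flow} if
\begin{equation}\label{eq:balance}
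g y_2-f y_1=\sigma-\alpha .
\end{equation}

\begin{proposition}\label{prop:flow}
The formulas $\beta_1=\sigma/(\sigma+y_1)$ and $\beta_2=(1-\sigma)/(1-\sigma+y_2)$ map the set of flows onto $(0,1)^2$. The consensus associated with a flow satisfies
\begin{equation}\label{eq:consensus}
\ps-\pss=\frac{X+\kappa\lambda(\sigma-\alpha)}{\tau+1+y_1+y_2},
\qquad\text{where}\quad X:=(\tau+\lambda)(\ps-\alpha).
\end{equation}
\end{proposition}

To interpret a flow, follow a random walk that moves from each node to the sources that node listens to, and consider one excursion from the aggregator. The walk enters island~1 with probability $\alpha$ and returns from island~1 with probability $\sigma$. In between, it takes an average of $y_i$ social steps from island $i$. Equation~\eqref{eq:balance} says that any difference between $\sigma$ and $\alpha$ is made up by net crossings between the islands.

\subsection{The Robust Weights}

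By Proposition~\ref{prop:flow}, both inequalities in \eqref{eq:improve} are linear in the flow once the denominator is cleared. This leads to an exact test.

\begin{proposition}\label{prop:test}
Let $K=\max\{0,\ \kappa\lambda-2\Delta_0/g\}$. Then $\Delta_1<\Delta_0$ for all $(\beta_1,\beta_2)\in(0,1)^2$ if and only if
\begin{align}
X&\geq\kappa\lambda\alpha, \tag{U}\label{U}\\
X+K(1-\alpha)&\leq 2(\tau+1)\Delta_0 . \tag{L}\label{L}
\end{align}
Moreover, \eqref{U} implies $\alpha<\ps$.
\end{proposition}

Condition \eqref{U} is an upper bound on $\alpha$. It guarantees that the aggregator reduces the majority's influence even if the majority almost ignores it. Condition \eqref{L} is a lower bound on $\alpha$, and guarantees that the reduction never overshoots. The set $\Lambda_\rho$ consists of the $\alpha\in[0,1]$ that satisfy both conditions at every $h\in H$.

\section{How Slow Updating Must Be}\label{sec:speed}

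We now let the updating speed vary.

\begin{theorem}\label{thm:main}
Fix $\pi>1$ and $1<\hl\leq\hu<\infty$ with $\hu\geq9\pi$. There is a threshold $\rho^\star=\rho^\star(\pi,\hl,\hu)\in[\frac12,1)$ such that
\begin{enumerate}
\item if $\rho<\rho^\star$, then $\Lambda_\rho$ is empty, so $\mu(\Lambda_\rho)=0$;
\item if $\rho>\rho^\star$, then $\Lambda_\rho$ contains an open interval, so $\mu(\Lambda_\rho)>0$.
\end{enumerate}
\end{theorem}

Theorem~2 of ALOS asserts the two statements about $\mu(\Lambda_\rho)$, for some $\rho^\star\in(0,1)$, when $\hl>2\pi$, $\hu>20\pi$ and $\hu>\hl$. It is therefore a special case of Theorem~\ref{thm:main}.

The intuition is as follows. Under strong homophily, \eqref{U} and \eqref{L} are compatible only if the aggregator's memory is comparable to the time that disagreement persists. With a very long memory, the efficient weight $\alpha=\hth$ satisfies both. Between these extremes, a longer memory relaxes \eqref{U}, and it can tighten \eqref{L} only for weights below $\hth-\Delta_0(\hl)$. Such a weight can be rescued by raising it slightly, and the slack gained in \eqref{U} is more than enough to pay for the increase.

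The proof also locates the threshold.

\begin{corollary}\label{cor:bounds}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\frac{\pi(\hu^2-1)}{\hu\pi^2+\hu+2\pi}-2\ \leq\ \frac{1}{1-\rho^\star}\ \leq\ \frac{\pi+1}{\pi-1}\,(\hu+1).
\]
\end{corollary}

For fixed $\pi$, the fastest robust updating rate $1-\rho^\star$ is thus of order $1/\hu$ as $\hu\to\infty$, whatever the value of $\hl$.

\bigskip\noindent\emph{Remark} --- The proof in ALOS also shows that, under their hypotheses, the sets $\Lambda_\rho$ are nested. This property is not part of their theorem, and we neither use nor reprove it.

\section{Conclusion}\label{sec:conclusion}

The speed threshold for robust AI aggregation follows from one balance equation and one adjustment of the training weight. The balance equation removes the unknown reliance pattern. The adjustment replaces the comparative statics of the original proof, and makes the lower bound on homophily unnecessary. Stationary flows obey linear balance equations on any network, so it is natural to ask whether the same approach yields a threshold with more than two islands. We leave this question open.

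\appendix
\section{Proofs}

We use one standard fact \citep[Chapters 1 and 4]{LP}. An irreducible, aperiodic, finite stochastic matrix $\Gamma$ has a unique invariant probability vector $\nu$. All entries of $\nu$ are positive, and every row of $\Gamma^t$ converges to $\nu$.

\subsection{Proofs from Section~\ref{sec:flows}}

\noindent\emph{Proof of Proposition~\ref{prop:flow}.}
From time $1$ on, the column vector $(a,p_1,p_2)^\top$ is multiplied in each period by
\[
\Gamma=\begin{pmatrix}
\rho&(1-\rho)\alpha&(1-\rho)(1-\alpha)\\
\beta_1&(1-\beta_1)(1-f)&(1-\beta_1)f\\
\beta_2&(1-\beta_2)g&(1-\beta_2)(1-g)
\end{pmatrix},
\]
which is stochastic, irreducible and aperiodic. Scale its invariant vector to have the form $(\tau,x_1,x_2)$. Since $\tau(1-\rho)=1$, the first two invariance equations are
\[
\beta_1x_1+\beta_2x_2=1,\qquad x_1=\alpha+(1-f)(1-\beta_1)x_1+g(1-\beta_2)x_2 ,
\]
and they imply the third because the rows of $\Gamma$ sum to one. With $\sigma=\beta_1x_1$ and $y_i=(1-\beta_i)x_i$, they say that $x_1=\sigma+y_1$, $x_2=1-\sigma+y_2$, and \eqref{eq:balance} holds. So every $(\beta_1,\beta_2)$ comes from a flow. Conversely, given a flow, these expressions for $x_i$ and the stated expressions for $\beta_i$ solve the invariance equations.

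The state at time $1$ is $(\alpha,1-f,g)^\top$, so beliefs converge to
\[
\pss=\frac{\tau\alpha+(1-f)x_1+gx_2}{\tau+x_1+x_2},
\]
whose denominator is $\tau+1+y_1+y_2$. Because $1-f=\ps+\kappa f$ and $g=\ps-\kappa g$, the difference $\ps-\pss$ has numerator $\tau(\ps-\alpha)+\kappa(gx_2-fx_1)$. By \eqref{eq:balance} and $g=(1-\lambda)\ps$,
\[
gx_2-fx_1=g(1-\sigma)-f\sigma+(\sigma-\alpha)=(1-\lambda)(\ps-\alpha)+\lambda(\sigma-\alpha).
\]
Since $\kappa(1-\lambda)=\lambda$, this gives \eqref{eq:consensus}. \qed

\bigskip\noindent\emph{Proof of Proposition~\ref{prop:test}.}
Every $\sigma\in(0,1)$ occurs in some flow. So, by \eqref{eq:consensus}, the first inequality in \eqref{eq:improve} holds for all flows if and only if \eqref{U} holds. Condition \eqref{U} forces $\alpha<\ps$, since otherwise $X\leq0<\kappa\lambda\alpha$. We may therefore assume $\alpha<1$.

The second inequality in \eqref{eq:improve} reads $X+\Phi<2(\tau+1)\Delta_0$, where
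\[
\Phi=\kappa\lambda(\sigma-\alpha)-2\Delta_0(y_1+y_2).
\]
If $\sigma\leq\alpha$, then $\Phi<0$. If $\sigma>\alpha$, then $y_2=(\sigma-\alpha+fy_1)/g$, so
\[
\Phi<(\sigma-\alpha)(\kappa\lambda-2\Delta_0/g),
\]
with equality in the limit $y_1\downarrow0$. Letting $\sigma$ range over $(\alpha,1)$ shows that the supremum of $\Phi$ over all flows is $K(1-\alpha)$ and is not attained. Hence the second inequality holds for all flows if and only if \eqref{L} holds. \qed

\subsection{Proofs from Section~\ref{sec:speed}}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Say that $\alpha\in[0,1]$ is \emph{robust at} $\tau$ if \eqref{U} and \eqref{L} hold for all $h\in H$. By Proposition~\ref{prop:test}, this means $\alpha\in\Lambda_{1-1/\tau}$.

\medskip\noindent\textbf{Step 1: If some $\alpha$ is robust at $\tau$, then $\tau>\kappa(\hu)-2>2$.}
Take $h=\hu\geq9\pi$. Then $f<g\leq\frac1{10}$, so $\lambda>\frac45$ and $\kappa>4$. By \eqref{L} and \eqref{eq:fifth},
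\[
\ps-\alpha\leq\frac{2(\tau+1)\Delta_0}{\tau+\lambda}\leq\frac{2\Delta_0}{\lambda}<\frac{\ps}{2}.
\]
Thus $0<\ps-\alpha<\alpha$, and \eqref{U} gives $\tau+\lambda>\kappa\lambda=\kappa-\lambda$. The claim follows. Since $\kappa$ increases with $h$, we also obtain
\begin{equation}\label{eq:crude}
\kappa<\tau+2<\tau^2\qquad\text{for all }h\in H.
\end{equation}

\noindent\textbf{Step 2: The weight $\hth$ is robust at every $\tau>1$ with $\tau\geq\max_{H}\kappa/\Delta_0$.}
For $\alpha=\hth$ we have $X=(\tau+\lambda)\Delta_0\geq\kappa$, which gives \eqref{U}. Also $K(1-\alpha)\leq\kappa\leq\tau\Delta_0$, which gives \eqref{L}.

\medskip\noindent\textbf{Step 3: If $\alpha$ is robust at $\tau$ and $\tau'>\tau$, then an open interval of weights is robust at $\tau'$.}
Let $\delta=\Delta_0(\hl)=\min_H\Delta_0$ and define the anchor $c=\max\{\alpha,\ \hth-\delta\}$. We claim that, for all $h\in H$,
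\begin{equation}\label{eq:anchor}
0<\ps-c\leq2\Delta_0\qquad\text{and}\qquad \tau(c-\alpha)\leq\ps-c .
\end{equation}
The first part holds because $\alpha<\ps$ and $\ps-(\hth-\delta)=\Delta_0+\delta$. The second part is then trivial if $c=\alpha$. If $c=\hth-\delta$, we use \eqref{L} at $h=\hl$, where $\ps-\alpha=c-\alpha+2\delta$. It implies $\tau(c-\alpha+2\delta)\leq2(\tau+1)\delta$. Hence $\tau(c-\alpha)\leq2\delta\leq\Delta_0+\delta=\ps-c$ for all $h\in H$.

Now move $\alpha$ toward the anchor by defining $\alpha'\in[\alpha,c]$ through
\[
\tau'(c-\alpha')=\tau(c-\alpha).
\]
With this choice, $X'=(\tau'+\lambda)(\ps-\alpha')$ satisfies
\[
X'=X+(\tau'-\tau)(\ps-c)-\lambda(\alpha'-\alpha).
\]
By \eqref{eq:anchor}, $X'\leq X+2(\tau'-\tau)\Delta_0$. Since $\alpha'\geq\alpha$, condition \eqref{L} holds at $(\tau',\alpha')$. Next, \eqref{eq:anchor} also gives
\[
\alpha'-\alpha=\frac{(\tau'-\tau)(c-\alpha)}{\tau'}\leq\frac{(\tau'-\tau)(\ps-c)}{\tau\tau'} .
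\]
Using $\lambda+\kappa\lambda=\kappa$, then \eqref{U} at $(\tau,\alpha)$, and then \eqref{eq:crude}, we get
\begin{align*}
X'-\kappa\lambda\alpha'
&=(X-\kappa\lambda\alpha)+(\tau'-\tau)(\ps-c)-\kappa(\alpha'-\alpha)\\
&\geq(\tau'-\tau)(\ps-c)\Bigl(1-\frac{\kappa}{\tau\tau'}\Bigr)>0 .
\end{align*}
So \eqref{U} holds strictly at $(\tau',\alpha')$ for all $h\in H$. By continuity and the compactness of $H$, it continues to hold on $H$ for all weights slightly above $\alpha'$. Raising the weight only relaxes \eqref{L}, and $\alpha'\leq c<1$. This proves Step~3.

\medskip
Finally, let $\tau^\star$ be the infimum of the $\tau>1$ at which some weight is robust. Steps~1 and~2 give $2\leq\tau^\star<\infty$. No weight is robust at any $\tau<\tau^\star$, and by Step~3 an open interval of weights is robust at every $\tau'>\tau^\star$. The theorem follows with $\rho^\star=1-1/\tau^\star\in[\frac12,1)$. \qed

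\bigskip\noindent\emph{Proof of Corollary~\ref{cor:bounds}.}
Steps~1 and~2 give $\kappa(\hu)-2\leq\tau^\star\leq\max\{1,\max_H\kappa/\Delta_0\}$. Substituting the definitions of $f$ and $g$ yields
\[
\kappa=\frac{\pi(h^2-1)}{h\pi^2+h+2\pi},\qquad
\Delta_0=\frac{\pi-1}{\pi+1}\cdot\frac{\pi(h-1)}{h\pi^2+h+2\pi}.
\]
Hence $\kappa/\Delta_0=(h+1)(\pi+1)/(\pi-1)$, which exceeds $1$ and is largest at $h=\hu$. \qed

\end{document}
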